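\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the averaging principle for almost periodic
slow-fast systems of stochastic RDEs\thanks{{\em Key words}: averaging,
stochastic reaction-diffusion equations, maximum principle, almost periodicity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
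\maketitle

\begin{abstract}
We give a short proof of the averaging principle of Cerrai and Lunardi for
stochastic reaction-diffusion systems with polynomial reaction terms,
multiplicative noise and an almost periodic fast equation. A single estimate,
deduced from the linear maximum principle, shows that the fast motion is a
Lipschitz function of the process that drives it, uniformly in the scale
parameter. Averaging then has to be checked only for constant driving processes,
and Gronwall's lemma does the rest. The same estimate gives the existence of the
averaged coefficient. The proof uses no tightness and no stochastic comparison
theorem, and it dispenses with several of the original hypotheses.
\end{abstract}

\section{Introduction}

This paper concerns the limit $\e\to0$ in the system
\begin{equation}\label{system}
\left\{\begin{aligned}
\frac{\partial u_\e}{\partial t}&=\mathcal A_1u_\e+b_1(\xi,u_\e,v_\e)
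 +g_1(\xi,u_\e)\frac{\partial w^{Q_1}}{\partial t},\\
\frac{\partial v_\e}{\partial t}&=\frac1\e\big[(\mathcal A_2(t/\e)-\alpha)v_\e
 +b_2(t/\e,\xi,u_\e,v_\e)\big]
 +\frac1{\sqrt\e}\,g_2(t/\e,\xi,v_\e)\frac{\partial w^{Q_2}}{\partial t},\\
u_\e(0)&=x,\qquad v_\e(0)=y,\qquad
 \mathcal N_1u_\e=\mathcal N_2v_\e=0\ \text{ on }\partial D,
\end{aligned}\right.
\end{equation}
where $\xi$ ranges over a bounded domain $D\subset\R^d$, $d\ge1$, and $\alpha>0$.
The reaction terms may grow polynomially. The operator $\mathcal A_2(t)$ is
periodic in time, while $b_2$ and $g_2$ are almost periodic.

For autonomous systems, the averaging principle was established in \cite{CF},
\cite{C09} and \cite{C11}. System \eqref{system} was treated by Cerrai and Lunardi
\cite{CL}. They associated with the fast equation, with slow component frozen at
$x$, an evolution family of measures $\{\mu^x_t\}_{t\in\R}$, and they defined
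\begin{equation}\label{bbar}
\bar B(x)=\lim_{T\to\infty}\frac1T\int_0^T\int_{C(\bar D)}
 b_1(\cdot,x(\cdot),z(\cdot))\,\mu^x_t(dz)\,dt .
\end{equation}
Their main result \cite[Theorem 8.1]{CL} says that, if $\alpha$ is large or the
Lipschitz constant of $g_2$ is small, then $u_\e$ converges in probability,
uniformly on $[0,T]\times\bar D$, to the solution $\bar u$ of the slow equation
with reaction term $\bar B$.

The proof in \cite{CL} has three main parts. The dependence of the fast motion on
its data is controlled by a comparison theorem for stochastic PDEs. The limit
\eqref{bbar} is obtained by proving tightness of the measures $\mu_t^x$ and
adapting the almost periodicity theorem of \cite{DPT}. Finally, the convergence
follows from tightness of the slow motions and Khasminskii's method \cite{K},
applied to a truncated system with an auxiliary process that is restarted after
each time step of order $\e|\log\e|$. Related systems with jumps are studied in
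\cite{WXP} and \cite{WX}, again by Khasminskii's method. The paper \cite{CSX}
treats almost periodic systems in a variational setting, with a globally
Lipschitz coupling term. In \cite{WX} and \cite{CSX} the slow motion is compared
with $\bar u$ directly, by means of stopping times, as it will be here.

\medskip

We prove the theorem of \cite{CL} by a shorter route. Let $V_\e[z]$ denote the
solution of the fast equation when $u_\e$ is replaced by a given process $z$, which
we call an {\em input}. For inputs bounded by $R$ we show that
\begin{equation}\label{intro-lip}
\E\int_0^t|V_\e[z]-V_\e[z']|_{C(\bar D)}^p\,ds\le
c_R\,\E\int_0^t|z-z'|_{C(\bar D)}^p\,ds,
\end{equation}
with $c_R$ independent of $\e$. This inequality is used twice. First, together
with Gronwall's lemma, it reduces the theorem to averaging along one input that does
not depend on $\e$, namely $\bar u$. Second, it allows us to prove averaging along a
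fixed input as one proves the Riemann--Lebesgue lemma, by density of step functions.
What remains is a law of large numbers for a constant input, with no rate and no
uniformity in the input. In particular, we need no time regularity of $u_\e$, no
auxiliary time scale and no restarted process.

Inequality \eqref{intro-lip} is a case of Proposition \ref{basic}, an estimate for
equations whose drift satisfies a sign condition. The same proposition gives the
a priori bounds, the measures $\mu^x_t$, their dependence on $x$, and the almost
periodicity needed in \eqref{bbar}. From the literature we take only classical
facts about linear parabolic equations, stochastic integrals and almost periodic
functions. No result of \cite{CL} is used. The proof also shows that three
assumptions of \cite{CL} can be dropped: the H\"older continuity of $x$, the
monotonicity of $b_2$ in the slow variable, and the sublinear growth of $g_1$ and
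$g_2$.

Several of the ingredients are known. Lemma \ref{maxlemma} is a version of the
Lipschitz estimate of Salins \cite{S} for decreasing reaction terms, and a related
bound appears in the proof of \cite[Lemma 8.4]{CL}, following \cite{C11}. Treating
averaging as continuous dependence, with the help of step functions, goes back to
Krasnosel'skii and Krein \cite{KK}; see \cite{SV} for stochastic evolution
equations. The fast motion is regarded as a function of a slow input in \cite{HL}.
The measures $\mu_t^x$ are constructed as in \cite{DPR} and \cite{CL}, and almost
periodicity in law is derived from continuous dependence on the coefficients in
\cite{ChL}. Our contribution is the reduction described above, together with the
observation that one estimate supplies all that it requires.

\section{Notation, hypotheses and the basic estimate}

The boundary of $D$ is assumed to be smooth. We set $H=L^2(D)$ and $E=C(\bar D)$,
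and we write $\|Y\|_q=(\E|Y|_E^q)^{1/q}$ for an $E$-valued random variable $Y$.
We use the convention $\sign0=0$. Constants denoted by $c$ may change from line to
line and never depend on $\e$.

\subsection{The linear part and the noise}

The operators $\mathcal A_1$ and $\mathcal A_2$ are uniformly elliptic of second
order, with coefficients continuous on $\bar D$. Each $\mathcal N_i$ is either the
identity or a first order operator with $C^1$ coefficients, whose vector field
points strictly outwards. We denote by $A_i$ the corresponding realizations. The
zero order coefficients are taken with the signs required by the maximum principle,
that is, $\mathcal A_i1\le0$ and $\mathcal N_i1\ge0$. This convention is implicit in
\cite{CL}, where the dissipativity of the linear part in $E$ is used (see the proof
of Proposition 5.1 there). Remark \ref{signs} deals with arbitrary signs.

\begin{Hypothesis}\label{H1}
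We have $\mathcal A_2(t)=\gamma(t)\mathcal A_2+\langle l(t,\xi),\nabla\rangle$, where
$\gamma:\R\to\R$ and $l:\R\times D\to\R^d$ are continuous and bounded, and
$\inf\gamma>0$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
For $i=1,2$ there is an orthonormal basis $\{e_{i,k}\}\subset C^1(\bar D)$ of $H$
with $A_ie_{i,k}=-\alpha_{i,k}e_{i,k}$ and $Q_ie_{i,k}=\la_{i,k}e_{i,k}$, where
$\alpha_{i,k},\la_{i,k}\ge0$. For some $\rho_i\in(2,\infty]$ and $\beta_i>0$,
\[
\sum_k\la_{i,k}^{\rho_i}|e_{i,k}|_E^2<\infty,\qquad
\sum_k\alpha_{i,k}^{-\beta_i}|e_{i,k}|_E^2<\infty,\qquad
\beta_i(1-2/\rho_i)<1 .
\]
If $\rho_i=\infty$, the first condition means that $\sup_k\la_{i,k}<\infty$.
\end{Hypothesis}

The noises are $w^{Q_i}=\sum_k\la_{i,k}e_{i,k}W_{i,k}$ where, for each $i$, the
$W_{i,k}$ are independent Brownian motions with respect to a filtration
$\{\mathcal F_t\}$ satisfying the usual conditions. The two noises need not be
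independent of each other.

Let $U_1(t,s)=e^{(t-s)A_1}$, and let $U_2(t,s)$ be the evolution operator of
$\mathcal A_2(t)$ with the boundary condition $\mathcal N_2$. Both families are
strongly continuous in $E$ for $s<t$, and for $U=U_1,U_2$ and $2\le q<\infty$ they
satisfy the classical bounds
\begin{equation}\label{linear}
|U(t,s)x|_E\le|x|_E,\qquad
|U(t,s)x|_E\le c_q\,((t-s)\wedge1)^{-\frac d{2q}}\,|x|_{L^q}.
\end{equation}
The first is the parabolic maximum principle \cite[Chapter VII]{Li}. We recall why
the second needs no smoothness of $l$. The semigroups $e^{tA_i}$ are analytic in
$L^q$ and map $L^q$ into $W^{1,q}$ with norm at most $ct^{-1/2}$, for $t\le1$
\cite[Chapter 3]{Lu}. With $\gamma(t,s)=\int_s^t\gamma(r)\,dr$, the operator $U_2$
is the solution of
\[
U_2(t,s)x=e^{\gamma(t,s)A_2}x+\int_s^te^{\gamma(t,r)A_2}
\langle l(r,\cdot),\nabla U_2(r,s)x\rangle\,dr .
\]
So, by the singular Gronwall lemma,
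$|U(t,s)x|_{L^q}+(t-s)^{1/2}|U(t,s)x|_{W^{1,q}}\le c|x|_{L^q}$ for $t-s\le1$. The
Gagliardo--Nirenberg inequality, applied on finitely many consecutive subintervals
of $[s,t]$, gives the second bound in \eqref{linear}.

Mild solutions are defined by means of $U_1$ and $U_2$. (In \cite{CL} the first
order term is moved to the right-hand side, which amounts to a variation of
constants.) Their paths are required to be bounded on bounded intervals and
continuous after the initial time. A function $g\in E$ acts on the noise by
multiplication.

The next estimate is standard, see \cite{C03}. We include the proof because $U_2$
is not a semigroup.

\begin{Lemma}\label{convolution}
There is $p_0>2$ with the following property. Let $i\in\{1,2\}$, $q\ge p_0$ and
$0<t-s\le\ell$, and let $g$ be a predictable $E$-valued process with
$\E\int_s^t|g|_E^q\,dr<\infty$. Then
$\Lambda(r)=\int_s^rU_i(r,r')g(r')\,dw^{Q_i}(r')$ is continuous in $E$, and
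\[
\E\sup_{r\in[s,t]}|\Lambda(r)|_E^q\le K_{q,\ell}^q\ \E\int_s^t|g(r)|_E^q\,dr,
\]
where $K_{q,\ell}$ does not depend on $s$, $t$ and $g$.
\end{Lemma}

\begin{proof}
We omit the index $i$. The min-max principle, applied to $k$ disjoint bump functions
of width of order $k^{-1/d}$, shows that the $k$-th smallest eigenvalue of $-A$ is at
most $ck^{2/d}$. Since $|e_k|_E^2\ge1/|D|$, Hypothesis \ref{H2} forces $\beta>d/2$.
Hence $\nu:=\frac d2(1-2/\rho)<1$.

Fix $\xi\in\bar D$ and $g\in E$, and put $y_k=U(r,r')[ge_k](\xi)$. By \eqref{linear}
and Parseval's identity, $|y_k|\le|g|_E|e_k|_E$ and
$\sum_ky_k^2\le c(r-r')^{-d/2}|g|_E^2$. Therefore
\[
\sum_k\la_k^2y_k^2\le\Big(\sum_k\la_k^\rho y_k^2\Big)^{2/\rho}
\Big(\sum_ky_k^2\Big)^{1-2/\rho}\le c\,(r-r')^{-\nu}|g|_E^2,
\]
with the obvious change if $\rho=\infty$. Choose $\zeta>0$ with $2\zeta+\nu<1$ for
both values of $i$, and $p_0>(d+2)/(2\zeta)$. The factorization formula
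\cite[Section 5.3]{DPZ}, which uses only the evolution law and the stochastic Fubini
theorem, reads
\[
\Lambda(r)=\frac{\sin\pi\zeta}\pi\int_s^r(r-r')^{\zeta-1}U(r,r')Y(r')\,dr',\qquad
Y(r)=\int_s^r(r-r')^{-\zeta}U(r,r')g(r')\,dw^Q(r').
\]
Burkholder's inequality at each $\xi$, followed by Young's inequality, gives
\[
\E\int_s^t|Y(r)|_{L^q}^q\,dr\le
c\,\E\int_s^t\Big(\int_s^r(r-r')^{-2\zeta-\nu}|g(r')|_E^2\,dr'\Big)^{q/2}dr
\le c\,\E\int_s^t|g(r)|_E^q\,dr .
\]
As $\zeta-d/(2q)>1/q$, it follows from \eqref{linear} and H\"older's inequality that
the map $Y\mapsto\Lambda$ is bounded from $L^q(s,t;L^q(D))$ to $C([s,t];E)$.
\end{proof}

\subsection{The nonlinear coefficients}

All coefficients are continuous, and the bounds below are uniform in $t\in\R$ and
$\xi\in\bar D$.

\begin{Hypothesis}\label{H3}
There is $\theta\ge0$ such that, for $\si,\si'\in\R^2$,
\[
|b_1(\xi,\si)-b_1(\xi,\si')|\le c\,(1+|\si|+|\si'|)^\theta|\si-\si'|,\qquad
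b_1(\xi,\si)\sign\si_1\le c\,(1+|\si|).
\]
\end{Hypothesis}

\begin{Hypothesis}\label{H4}
The function $b_2(t,\xi,\si)$ is locally Lipschitz in $\si\in\R^2$ and nonincreasing
in $\si_2$, and $|b_2(t,\xi,\si)|\le c\,(1+|\si_1|+|\si_2|^{m_2})$ for some $m_2\ge1$.
For every $R>0$ there is $L_R$ such that
\[
|b_2(t,\xi,\si_1,\si_2)-b_2(t,\xi,\si_1',\si_2)|\le L_R|\si_1-\si_1'|,\qquad
|\si_1|,|\si_1'|\le R,\quad\si_2\in\R .
\]
\end{Hypothesis}

\begin{Hypothesis}\label{H5}
The functions $g_1(\xi,\cdot)$ and $g_2(t,\xi,\cdot)$ are Lipschitz, the latter with
constant $L_{g_2}$, and $g_2(t,\xi,0)$ is bounded.
\end{Hypothesis}

These conditions follow from Hypotheses 3, 4 and 5 of \cite{CL}. We denote by
$B_1(x,y)$, $B_2(t,x,y)$, $G_1(x)$ and $G_2(t,y)$ the corresponding $E$-valued
composition operators.

For the rest of the paper we fix $p=\max\{p_0,2\theta+2\}$, and we assume Hypotheses
\ref{H1} to \ref{H5} together with
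\begin{equation}\label{small}
\chi:=e^{-\alpha}\Big(1+4K_{p,1}L_{g_2}\exp\big((4K_{p,1}L_{g_2})^p\big)\Big)<1 .
\end{equation}
The constant $K_{p,1}$ depends neither on $\alpha$ nor on $g_2$. Thus \eqref{small}
holds for any given $L_{g_2}$ if $\alpha$ is large, and for any given $\alpha>0$ if
$L_{g_2}$ is small. We define $\delta>0$ by $\chi=e^{-p\delta}$.

Since $(\theta+1)/p\le1/2$, Hypothesis \ref{H3} and H\"older's inequality give
\begin{equation}\label{holder}
\|B_1(X,Y)-B_1(X',Y')\|_2\le
c_R\big(1+\|Y\|_p+\|Y'\|_p\big)^\theta\big(\|X-X'\|_p+\|Y-Y'\|_p\big)
\end{equation}
whenever $|X|_E,|X'|_E\le R$. Taking $X'=Y'=0$, we also get
$\|B_1(X,Y)\|_2\le c_R(1+\|Y\|_p)^{\theta+1}$. Both inequalities remain true if
$\Omega$ is replaced by any measure space of mass at most $T$, with $c_R$ depending
also on $T$.

\subsection{Equations whose drift satisfies a sign condition}

\begin{Lemma}\label{maxlemma}
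Let $U=U_1$ or $U_2$ and $x\in E$. Let $X,f,\Lambda:[s,t]\to E$ be bounded and
measurable, and let $h\ge0$ be integrable. Assume that, for all $r\in[s,t]$ and
$\xi\in\bar D$,
\[
X(r)=U(r,s)x+\int_s^rU(r,r')f(r')\,dr'+\Lambda(r),\qquad
f(r,\xi)\sign X(r,\xi)\le h(r).
\]
Then
\[
\sup_{[s,t]}|X|_E\le|x|_E+\int_s^th(r)\,dr+2\sup_{[s,t]}|\Lambda|_E .
\]
\end{Lemma}

\begin{proof}
Put $Z=X-\Lambda$, $N=\sup|\Lambda|_E$ and $M=\sup|f|_E$, and fix $\la>0$. The
function $r'\mapsto U(r,r')Z(r')$ is a primitive of $U(r,r')f(r')$, so the product
rule gives
\begin{equation}\label{shift}
Z(r)=e^{-\la(r-s)}U(r,s)x+\int_s^re^{-\la(r-r')}U(r,r')\big(\la Z(r')+f(r')\big)\,dr'.
\end{equation}
Where $Z>N$ we have $X>0$, and hence $\la Z+f\le\la|Z|_E+h$. Everywhere else
$\la Z+f\le\la N+M$. The same bounds hold for $-(\la Z+f)$. Thus, if
\[
\Phi(r)=|x|_E+N+\frac M\la+\int_s^rh(r')\,dr',\qquad
m=\sup_{[s,t]}\big(|Z|_E-\Phi\big)^+,
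\]
then $|\la Z+f|_E\le\la\Phi+\Phi'+\la m$. As $U$ is a contraction, \eqref{shift}
yields
\[
|Z(r)|_E\le\Phi(r)+\big(1-e^{-\la(t-s)}\big)m,\qquad r\in[s,t].
\]
Since $m$ is finite, this forces $m=0$. We conclude by letting $\la\to\infty$.
\end{proof}

\begin{Proposition}\label{basic}
Let $i\in\{1,2\}$, $a,L\ge0$ and $q\ge p_0$, and write $A_1(r)=A_1$. Let $X$ be a mild
solution on $[s,t]$ of
\[
dX=\big[(A_i(r)-a)X+f\big]\,dr+g\,dw^{Q_i},
\]
where $f$ and $g$ are predictable $E$-valued processes, $f$ has bounded paths, and
$\E\sup_{[s,t]}|X|_E^q<\infty$. Assume that, for some process $h\ge0$,
\begin{equation}\label{sign}
f(r,\xi)\sign X(r,\xi)\le h(r),\qquad|g(r)|_E\le L|X(r)|_E+h(r).
\end{equation}
Then, if $t-s\le\ell$,
\begin{equation}\label{finite}
\E\sup_{[s,t]}|X|_E^q\le c_{q,\ell,a,L}\Big(\E|X(s)|_E^q+\E\int_s^th(r)^q\,dr\Big).
\end{equation}
If $a=\alpha$, $L=L_{g_2}$ and $q=p$, then, with $c$ independent of $s$ and $t$,
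\begin{equation}\label{decay}
\E|X(t)|_E^p\le c\,e^{-p\delta(t-s)}\,\E|X(s)|_E^p
 +c\int_s^te^{-p\delta(t-r)}\,\E\,h(r)^p\,dr .
\end{equation}
\end{Proposition}

\begin{proof}
Suppose first that $t-s\le1$. The process $\tilde X(r)=e^{a(r-s)}X(r)$ satisfies the
same assumptions, with $0$ in place of $a$ and $e^ah$ in place of $h$. Put
$K=K_{q,1}$ and
\[
\varphi(r)=\Big(\E\sup_{[s,r]}|\tilde X|_E^q\Big)^{1/q},\qquad
I=\Big(\E\int_s^th^q\,dr\Big)^{1/q},\qquad M=\|X(s)\|_q+(1+2K)e^aI .
\]
We apply Lemma \ref{maxlemma} to each path, and Lemma \ref{convolution} to the
stochastic convolution. This gives
\[
\varphi(r)\le M+2KL\Big(\int_s^r\varphi(r')^q\,dr'\Big)^{1/q}.
\]
Hence $\varphi^q\le(2M)^q+(4KL)^q\int_s^{\,\cdot}\varphi^q$, and Gronwall's lemma shows
that $\varphi\le2M\exp((4KL)^q)$. Inserting this bound in the previous inequality, we
get
\begin{equation}\label{onestep}
\varphi(t)\le\big(1+4KL\exp((4KL)^q)\big)M .
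\end{equation}
Iteration over consecutive unit intervals proves \eqref{finite}.

Now let $a=\alpha$, $L=L_{g_2}$ and $q=p$. For $t=s+1$, \eqref{onestep} gives
$\|X(s+1)\|_p\le\chi\|X(s)\|_p+cI$. As $\chi<1$, by convexity
\[
\E|X(s+1)|_E^p\le\chi\,\E|X(s)|_E^p+(1-\chi)^{1-p}c^p\,\E\int_s^{s+1}h^p\,dr .
\]
Iterating, and using \eqref{finite} on the last incomplete interval, we obtain
\eqref{decay}.
\end{proof}

\begin{Remark}\label{signs}
Whatever the signs of the zero order coefficients, there are $\phi\in C^2(\bar D)$ and
$\omega\ge0$ such that $\phi\ge1$, $\mathcal N_i\phi\ge0$ and
$\mathcal A_i(t)\phi\le\omega\phi$. Then $e^{-\omega(t-s)}U_i(t,s)$ is a contraction for
the equivalent norm $|x/\phi|_E$, and the two preceding proofs apply in this norm,
since dividing by $\phi$ does not change signs. Only the constants are affected, and
$\alpha$ is replaced in \eqref{small} by $\alpha-\omega$, with the $\omega$ that
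corresponds to $i=2$.
\end{Remark}

\section{Almost periods}

A continuous function $f$ from $\R$ to a Banach space is {\em almost periodic} if, for
each $\kappa>0$, the set of $\tau$ with $\sup_t|f(t+\tau)-f(t)|\le\kappa$ is relatively
dense, that is, it meets every interval of some fixed length. We need two classical
facts \cite[Chapters 1 and 2]{AP}: the translates of such a function form a totally
bounded set in the uniform norm, and the mean $\lim_{T\to\infty}\frac1T\int_0^Tf\,dt$
exists.

\begin{Hypothesis}\label{H6}
The functions $\gamma$ and $l$ have a common period $T_0>0$ in time. For every $N$, the
maps $t\mapsto b_2(t,\cdot)\in C(\bar D\times[-N,N]^2)$ and
$t\mapsto g_2(t,\cdot)\in C(\bar D\times[-N,N])$ are almost periodic.
\end{Hypothesis}

This is a restatement of Hypothesis 6 of \cite{CL}, and we assume it from now on.

\begin{Lemma}\label{periods}
Let $\mathcal T_N$ be the set of those $\tau\in T_0\mathbb Z$ for which both maps in
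Hypothesis \ref{H6} differ from their translates by $\tau$ by at most $1/N$, uniformly
on $\R$. Then $\mathcal T_N$ is relatively dense.
\end{Lemma}

\begin{proof}
Let $f$ be the pair formed by the two maps. Its translates are totally bounded, so there
are integers $k_1,\dots,k_n$ such that every $f(\cdot+kT_0)$, $k\in\mathbb Z$, lies within
$1/N$ of some $f(\cdot+k_jT_0)$. For this $j$ we have $(k-k_j)T_0\in\mathcal T_N$.
\end{proof}

\section{The slow-fast system and its inputs}

Fix $x,y\in E$ and $T>0$, and let $\e\in(0,1]$. In this section constants may depend on
$x$, $y$ and $T$. An {\em input} is a predictable $E$-valued process $z$ such that $|z|_E$
is bounded by a deterministic constant. We denote by $V_\e[z]$ the solution of
\begin{equation}\label{driven}
dv=\frac1\e\big[(A_2(t/\e)-\alpha)v+B_2(t/\e,z,v)\big]\,dt
 +\frac1{\sqrt\e}\,G_2(t/\e,v)\,dw^{Q_2},\qquad v(0)=y .
\end{equation}
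System \eqref{system} consists of \eqref{driven}, with $z=u_\e$, and of
\begin{equation}\label{slow}
du_\e=\big[A_1u_\e+B_1(u_\e,v_\e)\big]\,dt+G_1(u_\e)\,dw^{Q_1},\qquad u_\e(0)=x .
\end{equation}
Accordingly, we also write $V_\e[u_\e]=v_\e$.

The substitution $t\to\e t$ turns \eqref{driven} into an equation with $\e=1$, driven by
the $Q_2$-Wiener process $\e^{-1/2}w^{Q_2}(\e\,\cdot)$. Thus Proposition \ref{basic}
applies to it. Condition \eqref{sign} holds in the following three cases.
\begin{enumerate}
\item[(a)] $X=u_\e$, with $L=0$ and $h=c\,(1+|u_\e|_E+|v_\e|_E)$. This follows from
Hypotheses \ref{H3} and \ref{H5}.
\item[(b)] $X=V_\e[z]$, with $L=L_{g_2}$ and $h=c\,(1+|z|_E)$. Indeed, by monotonicity,
$b_2(t,\xi,\si)\sign\si_2\le|b_2(t,\xi,\si_1,0)|$.
\item[(c)] $X=V_\e[z]-V_\e[z']$, with $L=L_{g_2}$ and $h=L_R|z-z'|_E$, at all times when
$|z|_E,|z'|_E\le R$. Indeed, again by monotonicity,
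\[
\big(b_2(t,\xi,\si)-b_2(t,\xi,\si')\big)\sign(\si_2-\si_2')
\le|b_2(t,\xi,\si_1,\si_2')-b_2(t,\xi,\si_1',\si_2')| .
\]
\end{enumerate}
If we write \eqref{decay} in the original time variable and integrate it, we get, for
equations on the fast time scale,
\begin{equation}\label{integrated}
\E\int_s^t|X|_E^p\,dr\le c\,\e\,\E|X(s)|_E^p+c\,\E\int_s^th^p\,dr .
\end{equation}

\begin{Lemma}\label{bounds}
System \eqref{system}, and equation \eqref{driven} for any input $z$, have unique mild
solutions, whose suprema on $[0,T]$ have moments of all orders. Uniformly in $\e$,
\begin{gather}
\E\sup_{[0,T]}|u_\e|_E^p+\E\int_0^T|v_\e|_E^p\,dt\le c,\qquad
\E\int_0^T|V_\e[z]|_E^p\,dt\le c\Big(1+\E\int_0^T|z|_E^p\,dt\Big),\label{apriori}\\
\sup_{t\in[0,T]}\|V_\e[z](t)\|_p\le c_R\qquad\text{if }|z|_E\le R.\label{pointwise}
\end{gather}
\end{Lemma}

\begin{proof}
Fix $\e$, and compose the drift with the radial retraction onto the ball of radius $n$ in
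the space of the unknowns. The coefficients are then globally Lipschitz, so Picard
iteration and Lemma \ref{convolution} give a unique solution, whose supremum has all
moments. The retraction multiplies the unknowns by a factor in $(0,1]$, so (a) and (b)
still hold. By \eqref{finite} and Gronwall's lemma, the moments of the supremum are bounded
independently of $n$. Solutions corresponding to different $n$ agree until they leave the
smaller ball, and these exit times exceed $T$ with probability tending to one. This proves
the first assertion.

Case (b), with \eqref{decay} and \eqref{integrated}, gives the two bounds for $V_\e[z]$, as
well as $\E\int_0^t|v_\e|_E^p\,ds\le c\,(1+\E\int_0^t|u_\e|_E^p\,ds)$. By case (a) and
\eqref{finite}, it follows that
$\E\sup_{[0,t]}|u_\e|_E^p\le c\,(1+\E\int_0^t|u_\e|_E^p\,ds)$. Gronwall's lemma completes
the proof.
\end{proof}

The construction also shows that, for a deterministic input, the law of the solution does
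not depend on the choice of the $Q_2$-Wiener process.

\begin{Lemma}\label{stability}
Let $z$ be an input or $z=u_\e$, and let $z'$ be an input. Let $s\in[0,T]$, and let $\tau$
be a stopping time with values in $[s,T]$ such that $|z|_E,|z'|_E\le R$ on $(s,\tau]$. Then
\[
\E\int_s^\tau|V_\e[z]-V_\e[z']|_E^p\,dr\le
c\,\e\,\|V_\e[z](s)-V_\e[z'](s)\|_p^p+c_R\,\E\int_s^\tau|z-z'|_E^p\,dr .
\]
\end{Lemma}

\begin{proof}
In the equation satisfied by $V_\e[z]-V_\e[z']$ on $[s,T]$, multiply the differences of the
$B_2$ terms and of the $G_2$ terms by $\one_{(s,\tau]}$. The solution $X$ of the resulting
linear equation equals $V_\e[z]-V_\e[z']$ on $[s,\tau]$. By (c), it satisfies \eqref{sign}
with $h=L_R|z-z'|_E\one_{(s,\tau]}$. Now apply \eqref{integrated} with $t=T$.
\end{proof}

\section{The fast equation with frozen slow component}

Let $\bar w^{Q_2}$ be a two-sided $Q_2$-Wiener process, with the filtration generated by its
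increments. For $x,y\in E$ and $s\in\R$, let $v^x(t;s,y)$ be the solution of
\begin{equation}\label{frozen}
dv=\big[(A_2(t)-\alpha)v+B_2(t,x,v)\big]\,dt+G_2(t,v)\,d\bar w^{Q_2},\qquad v(s)=y .
\end{equation}
It is constructed as in Lemma \ref{bounds}, and it depends only on the increments of the
noise after time $s$.

\begin{Proposition}\label{pullback}
The limit $\eta^x(t)=\lim_{s\to-\infty}v^x(t;s,y)$ exists in $L^p(\Omega;E)$ and does not
depend on $y$. For all $s\le t$,
\begin{align}
\|v^x(t;s,y)\|_p&\le c\,(1+|x|_E+|y|_E),\qquad\|\eta^x(t)\|_p\le c\,(1+|x|_E),\label{f1}\\
\|v^x(t;s,y)-\eta^x(t)\|_p&\le c\,e^{-\delta(t-s)}(1+|x|_E+|y|_E),\label{f2}\\
\|\eta^x(t)-\eta^{x'}(t)\|_p&\le c_R|x-x'|_E,\qquad|x|_E,|x'|_E\le R.\label{f3}
\end{align}
\end{Proposition}

\begin{proof}
We use \eqref{decay} three times. Case (b) gives the first bound in \eqref{f1}. Case (c) with
$h=0$ gives, for $s'\le s\le t$,
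\[
\|v^x(t;s,y)-v^x(t;s',y')\|_p\le c\,e^{-\delta(t-s)}\|y-v^x(s;s',y')\|_p
\le c\,e^{-\delta(t-s)}(1+|x|_E+|y|_E+|y'|_E).
\]
So the limit exists and is independent of $y$, and \eqref{f2} follows by letting
$s'\to-\infty$ with $y'=0$. Case (c) with $h=L_R|x-x'|_E$ gives
$\|v^x(t;s,0)-v^{x'}(t;s,0)\|_p\le c_R|x-x'|_E$. The remaining bounds follow by letting
$s\to-\infty$.
\end{proof}

We denote by $\mu_t^x$ the law of $\eta^x(t)$. This is the definition of the evolution family
of measures given in \cite[Section 5]{CL}. We set
\[
\hat B(t,x)=\int_EB_1(x,z)\,\mu^x_t(dz)=\E\,B_1(x,\eta^x(t)).
\]
By \eqref{holder}, \eqref{f1} and \eqref{f2},
\begin{equation}\label{forget}
\|B_1(x,v^x(t;s,y))-B_1(x,\eta^x(t))\|_2\le c_{x,y}\,e^{-\delta(t-s)},\qquad s\le t .
\end{equation}

\section{Almost periodicity of the mean reaction term}

\begin{Proposition}\label{ap}
For every $x\in E$, the function $\hat B(\cdot,x):\R\to E$ is almost periodic.
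\end{Proposition}

\begin{proof}
Constants in this proof may depend on $x$. By \eqref{forget}, $\hat B(\cdot,x)$ is a locally
uniform limit of the continuous functions $t\mapsto\E B_1(x,v^x(t;s,0))$, so it is continuous.

Fix $\ell>0$, $N\ge1+|x|_E$, $\tau\in\mathcal T_N$ and $t\in\R$. On $[t-\ell,t]$, let
$v=v^x(\cdot\,;t-\ell,0)$. Let $v'$ solve the same problem, with the same noise, but with
$B_2(\cdot+\tau,\cdot)$ and $G_2(\cdot+\tau,\cdot)$ in place of $B_2$ and $G_2$. Since $\tau$ is
a period of $A_2(\cdot)$, the variable $v'(t)$ has the law of $v^x(t+\tau;t+\tau-\ell,0)$. Hence,
by \eqref{forget}, \eqref{holder} and \eqref{f1},
\[
|\hat B(t+\tau,x)-\hat B(t,x)|_E\le c\,e^{-\delta\ell}+c\,\|v'(t)-v(t)\|_p .
\]
As in case (c), the difference $X=v'-v$ satisfies \eqref{sign} with $L=L_{g_2}$ and
\[
h(r)=|B_2(r+\tau,x,v(r))-B_2(r,x,v(r))|_E+|G_2(r+\tau,v(r))-G_2(r,v(r))|_E .
\]
If $|v|_E\le N$, then $h\le2/N$. Otherwise $h\le c\,(1+|v|_E^{m_2})\,|v|_E/N$. In both cases
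\[
h\le\frac cN\big(1+|v|_E^{m_2+1}\big).
\]
By case (b) and \eqref{finite} with $q=p(m_2+1)$, we have $\E\sup_{[t-\ell,t]}|v|_E^q\le c_\ell$,
uniformly in $t$. Then \eqref{finite}, applied to $X$ with $q=p$, gives $\|X(t)\|_p\le c_\ell/N$.
Therefore
\[
\sup_{t\in\R}|\hat B(t+\tau,x)-\hat B(t,x)|_E\le c\,e^{-\delta\ell}+\frac{c_\ell}N,\qquad
\tau\in\mathcal T_N .
\]
The right-hand side is made arbitrarily small by choosing first $\ell$ and then $N$. By Lemma
\ref{periods}, this is the assertion.
\end{proof}

\section{The averaged equation}

By Proposition \ref{ap}, the limit \eqref{bbar}, that is,
\[
\bar B(x)=\lim_{T\to\infty}\frac1T\int_0^T\hat B(t,x)\,dt,
\]
exists in $E$ for every $x\in E$. The averaged equation is
\begin{equation}\label{averaged}
d\bar u=\big[A_1\bar u+\bar B(\bar u)\big]\,dt+G_1(\bar u)\,dw^{Q_1},\qquad\bar u(0)=x .
\end{equation}

\begin{Lemma}\label{wellposed}
The map $\bar B$ is Lipschitz on bounded subsets of $E$. Equation \eqref{averaged} has a unique
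mild solution, and $\E\sup_{[0,T]}|\bar u|_E^p<\infty$ for every $T>0$.
\end{Lemma}

\begin{proof}
By \eqref{holder}, \eqref{f1} and \eqref{f3}, $\hat B(t,\cdot)$ is Lipschitz on balls, uniformly
in $t$. By Hypothesis \ref{H3} and \eqref{f1},
\[
\hat B(t,x)(\xi)\sign x(\xi)\le c\,\big(1+|x|_E+\E|\eta^x(t)|_E\big)\le c\,(1+|x|_E).
\]
Both properties pass to $\bar B$. So the construction in Lemma \ref{bounds} applies to
\eqref{averaged}, with $h=c\,(1+|\bar u|_E)$.
\end{proof}

The only ergodic property we need is the following one, in the norm of $H$.

\begin{Lemma}\label{lln}
For every $x,y\in E$,
\[
\lim_{T\to\infty}\E\,\Big|\frac1T\int_0^TB_1(x,v^x(t;0,y))\,dt-\bar B(x)\Big|_H=0 .
\]
\end{Lemma}

\begin{proof}
Put $Y(t)=B_1(x,v^x(t;0,y))$ and $Y^\circ(t)=Y(t)-\E Y(t)$. These variables are bounded in
$L^2(\Omega;E)$. By \eqref{forget}, $\E Y(t)-\hat B(t,x)\to0$ as $t\to\infty$, so the time average
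of $\E Y$ tends to $\bar B(x)$. For $0\le r\le t$, the variable $v^x(t;r,0)$ is independent of
$Y^\circ(r)$. Hence, by \eqref{forget} again,
\[
\big|\E\langle Y^\circ(r),Y^\circ(t)\rangle_H\big|
=\big|\E\langle Y^\circ(r),Y(t)-B_1(x,v^x(t;r,0))\rangle_H\big|\le c_{x,y}\,e^{-\delta(t-r)}.
\]
It follows that $\E\,|\frac1T\int_0^TY^\circ(t)\,dt|_H^2\le c_{x,y}/T$.
\end{proof}

\section{The averaging limit}

We can now state and prove the main result. It contains \cite[Theorem 8.1]{CL}.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} to \ref{H6}, and let $\alpha$ be so large or $L_{g_2}$ so small that
\eqref{small} holds. Then, for all $x,y\in E$, $T>0$ and $\kappa>0$,
\[
\lim_{\e\to0}\Pro\Big(\sup_{t\in[0,T]}|u_\e(t)-\bar u(t)|_E>\kappa\Big)=0,
\]
where $\bar u$ is the solution of \eqref{averaged}.
\end{Theorem}

In this section constants may again depend on $x$, $y$ and $T$. For an input $z$ we define
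\[
F_\e[z](t)=B_1(z(t),V_\e[z](t))-\bar B(z(t)),\qquad
\mathcal R_\e[z](t)=\int_0^te^{(t-s)A_1}F_\e[z](s)\,ds .
\]
We deduce the theorem from the following lemma, in which the input does not depend on $\e$.

\begin{Lemma}\label{remainder}
For every input $z$, we have $\lim_{\e\to0}\E\sup_{[0,T]}|\mathcal R_\e[z]|_E=0$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R>0$, and consider the input $z=\bar u\,\one_{\{|\bar u|_E\le R\}}$. Put $\tilde v_\e=V_\e[z]$
and
\[
\tau=T\wedge\inf\Big\{t>0:\ |u_\e(t)|_E+|\bar u(t)|_E
 +\int_0^t\big(|v_\e|_E^p+|\tilde v_\e|_E^p\big)\,ds>R\Big\}.
\]
Since $|z|_E\le|\bar u|_E$, Markov's inequality, \eqref{apriori} and Lemma \ref{wellposed} give
\begin{equation}\label{exit}
\Pro(\tau<T)\le c/R,
\end{equation}
with $c$ independent of $\e$ and $R$. On $(0,\tau]$ we have $z=\bar u$, and so
\begin{align*}
u_\e(t)-\bar u(t)=\mathcal R_\e[z](t)
&+\int_0^te^{(t-s)A_1}\big[B_1(u_\e,v_\e)-B_1(\bar u,\tilde v_\e)\big]\,ds\\
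&+\int_0^te^{(t-s)A_1}\big[G_1(u_\e)-G_1(\bar u)\big]\one_{(0,\tau]}\,dw^{Q_1}(s).
\end{align*}
Let $\Delta_\e(t)=\E\sup_{[0,t\wedge\tau]}|u_\e-\bar u|_E^p$, which is at most $R^p$. We estimate
the three terms in turn.

By the definition of $\tau$, and by the bound that follows \eqref{holder}, used for each path on
the interval $(0,\tau)$, we have $\sup_{[0,\tau]}|\mathcal R_\e[z]|_E\le c_R$. Hence Lemma
\ref{remainder} implies
\[
r_\e:=\E\sup_{[0,\tau]}|\mathcal R_\e[z]|_E^p\longrightarrow0 .
\]
For the second term, we use \eqref{holder} for each path on $(0,t\wedge\tau)$, and then Lemma
\ref{stability} with $s=0$. We get
\begin{align*}
\E\Big(\int_0^{t\wedge\tau}|B_1(u_\e,v_\e)-B_1(\bar u,\tilde v_\e)|_E\,ds\Big)^p
&\le c_R\,\E\int_0^{t\wedge\tau}\big(|u_\e-\bar u|_E^p+|v_\e-\tilde v_\e|_E^p\big)\,ds\\
&\le c_R\int_0^t\Delta_\e(s)\,ds .
\end{align*}
By Lemma \ref{convolution}, the $p$-th moment of the supremum of the third term on $[0,t]$ is at
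most $c\int_0^t\Delta_\e(s)\,ds$. Altogether,
\[
\Delta_\e(t)\le c\,r_\e+c_R\int_0^t\Delta_\e(s)\,ds,
\]
and Gronwall's lemma shows that $\Delta_\e(T)\to0$. In view of \eqref{exit},
\[
\limsup_{\e\to0}\Pro\Big(\sup_{[0,T]}|u_\e-\bar u|_E>\kappa\Big)\le\frac cR .
\]
Since $R$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Lemma \ref{remainder}}

Let $\|\cdot\|_{q,T}$ denote the norm of $L^q((0,T)\times\Omega;E)$.

\medskip

\noindent{\em Step 1: reduction to step inputs.}
Let $z$ and $z'$ be inputs bounded by $R$. By \eqref{holder}, \eqref{pointwise}, Lemma
\ref{wellposed}, and Lemma \ref{stability} with $s=0$ and $\tau=T$,
\begin{equation}\label{equi}
\|F_\e[z]\|_{2,T}\le c_R,\qquad\|F_\e[z]-F_\e[z']\|_{2,T}\le c_R\|z-z'\|_{p,T}.
\end{equation}
As $e^{tA_1}$ is a contraction in $E$, it is enough to prove the lemma for a set of inputs that is
dense, for the norm $\|\cdot\|_{p,T}$, among the inputs bounded by $R$. The rectangles
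$(s,t]\times\Gamma$ with $\Gamma\in\mathcal F_s$ generate the predictable $\si$-field, and $E$ is
separable. We may therefore assume that
\[
z=\sum_{j=1}^nx_j\one_{S_j},\qquad S_j=(s_j,t_j]\times\Gamma_j,\qquad
\Gamma_j\in\mathcal F_{s_j},\qquad|x_j|_E\le R,
\]
where the $x_j$ are deterministic and the $S_j$ form a partition of $(0,T]\times\Omega$.

\medskip

\noindent{\em Step 2: convergence of the primitives.}
Put $P_\e[z](t)=\int_0^tF_\e[z](s)\,ds$. We claim that
\begin{equation}\label{primitive}
\lim_{\e\to0}\E\,|P_\e[z](t)|_H=0,\qquad t\in[0,T].
\end{equation}
For the constant input $x_j$, the process $V_\e[x_j](\e\,\cdot)$ has the law of
$v^{x_j}(\cdot\,;0,y)$. Thus $P_\e[x_j](t)$ has the law of
\[
\e\int_0^{t/\e}\big[B_1(x_j,v^{x_j}(s;0,y))-\bar B(x_j)\big]\,ds,
\]
and \eqref{primitive} is Lemma \ref{lln}.

For the step input $z$, apply Lemma \ref{stability} with $z'=x_j$, with $s=s_j$, and with the
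stopping time that equals $t_j$ on $\Gamma_j$ and $s_j$ elsewhere. The two inputs agree on $S_j$,
so by \eqref{pointwise}
\[
\big\|\one_{S_j}(V_\e[z]-V_\e[x_j])\big\|_{p,T}^p\le c_R\,\e .
\]
By \eqref{holder}, it follows that $\|\one_{S_j}(F_\e[z]-F_\e[x_j])\|_{2,T}\le c_R\,\e^{1/p}$.
Summing over $j$, and bounding $\one_{\Gamma_j}$ by $1$, we get
\[
\E\,|P_\e[z](t)|_H\le c_R\,n\,\e^{1/p}
 +\sum_{j=1}^n\E\,\big|P_\e[x_j](t_j\wedge t)-P_\e[x_j](s_j\wedge t)\big|_H .
\]
The right-hand side tends to zero, and \eqref{primitive} is proved.

\medskip

\noindent{\em Step 3: smoothing.}
Fix $\kappa>0$ and a smooth function $\psi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals
$1$ on $[\kappa,\infty)$. By analyticity and \eqref{linear}, the map $S(r)=\psi(r)e^{rA_1}$ is of
class $C^1$ from $[0,T]$ to $\mathcal L(H,E)$. Since $S(0)=0$ and $P_\e[z](0)=0$, an integration by
parts gives
\[
\mathcal R_\e[z](t)=\int_0^t\big(1-\psi(t-s)\big)e^{(t-s)A_1}F_\e[z](s)\,ds
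 +\int_0^tS'(t-s)P_\e[z](s)\,ds .
\]
Hence, by \eqref{equi},
\[
\E\sup_{[0,T]}|\mathcal R_\e[z]|_E\le c_R\sqrt\kappa+c_\kappa\int_0^T\E\,|P_\e[z](s)|_H\,ds .
\]
The last integral tends to zero as $\e\to0$, by \eqref{primitive}, \eqref{equi} and dominated
convergence. As $\kappa$ is arbitrary, the lemma is proved. \qed

\begin{Remark}
Hypothesis \ref{H6} was used only to show that the limit \eqref{bbar} exists for each $x$. Theorem
\ref{main} therefore holds, without any periodicity or almost periodicity, whenever these limits
exist in $E$.
\end{Remark}

\end{document}
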